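\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\sg}{\sqrt{-g}}
\newcommand{\pa}{\partial}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LDE}{\Lambda_{\rm DE}}

\begin{document}

\title{Dynamically Generated Inflation and Dark Energy from a Wess--Zumino Term for Non-Riemannian Volume Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the matter-free gravity actions, linear in the scalar curvature and built from non-Riemannian volume elements, which are Weyl-scale invariant up to a total derivative. Besides the strictly invariant terms there is exactly one more, a logarithmic Wess--Zumino term. Without it, every plateau generated by an algebraic action has $N(1-n_s)\to2$ at a large number $N$ of $e$-folds. With it, the possible limits are precisely the rational numbers in $(1,2]$. A model with three volume forms dynamically creates an inflaton with an inverse-linear plateau and a unique minimum. If the bare Einstein-frame cosmological term is absent, the dark energy density is exponentially small in an integration constant, with no cancellation between integration constants. Gravitational reheating gives $N\simeq52$. At leading order in slow roll we then find $0.971\lesssim n_s\lesssim0.974$ while the only shape parameter runs over $0.004\lesssim r\lesssim0.034$. This entire interval of $n_s$ lies within $1\sigma$ of the combined Planck, ACT, SPT and DESI value.
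\end{abstract}

\section{Introduction}

Inflation \cite{Starobinsky,Guth,Linde} explains the size and flatness of the universe and the origin of its density perturbations \cite{Mukhanov}. The data favour a potential with a long plateau, and they now test how the plateau is approached. The combination of Planck, ACT, SPT and BICEP/Keck gives \cite{ACT,SPT,Balkenhol}
\begin{equation}
n_s=0.9682\pm0.0032\ \ (\text{CMB}),\qquad n_s=0.9728\pm0.0029\ \ (\text{CMB+DESI}),\qquad r<0.034 .
\label{data}
\end{equation}
The second value should be used with some caution, since the CMB and DESI data are in tension within $\Lambda$CDM \cite{Ferreira}. It disfavours the exponential plateau of the Starobinsky model, for which $n_s\simeq1-2/N$.

One way to obtain a plateau from a symmetry is to employ metric-independent (non-Riemannian) volume elements together with global Weyl-scale invariance \cite{GK,G99}. Benisty, Guendelman, Nissimov and Pacheva \cite{BGNP} showed that three such volume elements, in the metric formalism and with no matter fields, create both the inflaton and its potential. A two-field extension was given in Ref.~\cite{BGNP2}. Recently Karananas \cite{Karananas} generated a dilaton potential from a scale-invariant three-form coupling. The potentials of Refs.~\cite{BGNP,Karananas} are exponential plateaus, and in neither case is a small nonzero vacuum energy explained. In Ref.~\cite{BGNP} it requires the integration constants to cancel the inflationary energy density to about $110$ decimal places.

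A larger $n_s$ can be fitted by adding an $R^3$ term with an adjusted coefficient (see Ref.~\cite{Tarun}). It is also obtained from scalar fields with inverse-power plateaus \cite{DO,KL19,KL22,KL26}, whose exponent is a choice of the model. An inverse-linear plateau has been found for a scalar coupled to metric-affine gravity \cite{Dioguardi}.

Here we show that an inverse-power plateau and an exponentially low minimum both follow from one term, which is missed when the Lagrangian is required to be strictly scale invariant. The results are:
\begin{itemize}
\item[(a)] Invariance up to a total derivative allows exactly one additional term, a volume element multiplied by a logarithm.
\item[(b)] Without this term, an algebraic action with any number of volume forms gives neither an inverse-power plateau nor an exponentially suppressed vacuum energy. With it, we determine all possible asymptotic spectral tilts.
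\item[(c)] A model with the same field content as Ref.~\cite{BGNP} has $n_s\simeq1-4/(3N)$, the coefficient $4/3$ being stable under changes of the couplings. Its dark energy density is proportional to $e^{-Q}$, where $Q$ is an integration constant.
\end{itemize}
In the Einstein frame the new term is a dilaton analogue of the axion--four-form coupling of Refs.~\cite{Dvali,KS}. The limiting shape of our potential is already known as a phenomenological model \cite{DO,KL19}. What is new, to our knowledge, is (a), (b) and the dynamical generation of this potential and of its minimum from a scale-invariant action without matter fields.

Section 2 sets up the formalism. Section 3 contains the classification of actions and the model. In Section 4 we pass to the Einstein frame and classify the plateaus. Section 5 derives the potential of the model and its minimum. Sections 6 and 7 treat the homogeneous evolution and the perturbations, and Section 8 concludes.

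\section{Non-Riemannian Volume Forms}

A rank 3 tensor gauge field $A_{\nu\kappa\lambda}$ defines the volume element density
\begin{equation}
\Phi(A)=\frac1{3!}\varepsilon^{\mu\nu\kappa\lambda}\pa_\mu A_{\nu\kappa\lambda},
\end{equation}
which transforms like $\sg$ and is a total derivative. Given several fields $A^{(i)}$, we form the scalars $\chi_i=\Phi_i/\sg$, where $\Phi_i=\Phi(A^{(i)})$. In units $16\pi G_{\rm Newton}=1$, the general matter-free action linear in the Levi-Civita curvature $R$ and free of derivatives of the $\chi_i$ is
\begin{equation}
S=\int d^4x\,\sg\,\bigl[F(\chi)R-W(\chi)\bigr].
\label{general}
\end{equation}
The functions $F$ and $W$ are smooth on a connected open set, with $F>0$ and $dF\neq0$.

Variation with respect to $A^{(i)}$ gives
\begin{equation}
R\,\frac{\pa F}{\pa\chi_i}-\frac{\pa W}{\pa\chi_i}=-M_i={\rm const}.
\label{flux}
\end{equation}
When the metric is varied at fixed $A^{(i)}$, one has $\delta\chi_i=-\chi_i\,\delta\sg/\sg$. By (\ref{flux}) this contributes $\sum_iM_i\chi_i\,\delta\sg$ to the variation of the Lagrangian. The field equations are therefore those of
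\begin{equation}
S_M=\int d^4x\,\sg\,\Bigl[F(\chi)R-W(\chi)+\sum_iM_i\chi_i\Bigr],
\label{SM}
\end{equation}
with the $\chi_i$ treated as independent scalars. Conversely, every solution of (\ref{SM}) locally gives a solution of (\ref{general}), since the four-forms $\chi_i\sg\,d^4x$ are locally exact. This is the familiar way in which three-forms turn couplings into integration constants \cite{HT}.

\section{The Action}

We consider global Weyl-scale transformations with arbitrary weights $w_i$, preserving the domain of $F$ and $W$:
\begin{equation}
g_{\mu\nu}\to\lambda g_{\mu\nu},\qquad A^{(i)}\to\lambda^{2-w_i}A^{(i)},\qquad \chi_i\to\lambda^{-w_i}\chi_i .
\label{scale}
\end{equation}
With $D=\sum_iw_i\chi_i\,\pa/\pa\chi_i$, the action changes by
\begin{equation}
\frac{dS}{d\log\lambda}\Big|_{\lambda=1}=\int d^4x\,\sg\,\bigl[(F-DF)R-(2W-DW)\bigr].
\label{dS}
\end{equation}

Strict invariance means $DF=F$ and $DW=2W$. The model of Ref.~\cite{BGNP} has $(w_1,w_2,w_0)=(1,0,2)$, $F=\chi_1$ and $W=2\Lambda_0\chi_1^2-\chi_0\chi_2$. It cannot be improved by polynomial terms. The general invariant polynomials with these weights are $F=a(\chi_2)\chi_1$ and $W=b(\chi_2)\chi_1^2-c(\chi_2)\chi_0$. For nonconstant $c$, Eq.~(\ref{flux}) with $i=0$ freezes $\chi_2$, and (\ref{SM}) takes the same form as in the original model.

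For (\ref{scale}) to be a symmetry, however, it suffices that the integrand of (\ref{dS}) be a total derivative. Let us find all solutions of this weaker condition.

Suppose that $\sg\,[f(\chi)R-h(\chi)]$ is a total derivative, so that its Euler--Lagrange equations hold identically. Then $R\,\pa_if-\pa_ih$ is constant for every field configuration. Locally the metric and the $\chi_i$ can be prescribed independently. Taking the $\chi_i$ constant and $R$ nonconstant gives $\pa_if=0$, and it follows that the $\pa_ih$ are constants. Thus $f=f_0$ and $h=h_0+\sum_ic_i\chi_i$. The terms $\sg\,\chi_i=\Phi_i$ are total derivatives, whereas $\sg\,(f_0R-h_0)$ is one only for $f_0=h_0=0$. The symmetry condition is therefore
\begin{equation}
DF=F,\qquad (D-2)W=\sum_ic_i\chi_i
\label{cond}
\end{equation}
for some constants $c_i$.

We have $(D-2)\chi_i=(w_i-2)\chi_i$. Since $D\log F=1$, we also have $(D-2)(\chi_i\log F)=\chi_i$ whenever $w_i=2$. The general solution of (\ref{cond}) is then
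\begin{equation}
W=W_{\rm inv}+\sum_{w_i\ne2}\frac{c_i\chi_i}{w_i-2}+\Bigl(\sum_{w_i=2}c_i\chi_i\Bigr)\log F,\qquad DW_{\rm inv}=2W_{\rm inv}.
\end{equation}
The first sum is a total derivative in the action. The second, if nonzero, can be called $-\chi_0$ after a linear redefinition of the scale-neutral three-forms. Hence {\em every scale-invariant action of the form (\ref{general}) equals, up to a total derivative,}
\begin{equation}
S=S_{\rm inv}+\kappa\int d^4x\,\Phi_0\log F,\qquad \kappa=0\ \text{or}\ 1,
\label{WZ}
\end{equation}
{\em where $S_{\rm inv}$ is strictly invariant and $\Phi_0$ is built from a scale-neutral three-form.}

The last term changes by $-\kappa\log\lambda\int d^4x\,\Phi_0$. No added total derivative can cancel this variation, because $(D-2)\chi_0=0$. It is thus a Wess--Zumino term. Like the coupling of a dilaton to the Euler density \cite{KomS}, it is a Goldstone field multiplied by a total derivative.

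The model we propose contains three gauge fields $A,B,C$, with densities $\Phi_1(A)$, $\Phi_2(B)$, $\Phi_0(C)$:
\begin{equation}
\boxed{\;S=\int d^4x\,\Bigl\{\Phi_1R-2\Lambda_0\frac{(\Phi_1-\Phi_2)^2}{\sg}+\Phi_0\Bigl[\log\frac{\Phi_1}{\sg}-\beta\,\frac{\Phi_1}{\Phi_2}\Bigr]\Bigr\}\;}
\label{model}
\end{equation}
where $\Lambda_0,\beta>0$. The symmetry acts as $(g,A,B,C)\to(\lambda g,\lambda A,\lambda B,C)$. We take $\Phi_1,\Phi_2>0$. The density $\Phi_0$ enters linearly and is allowed to change sign. The logarithm does not appear in the Euler--Lagrange equations, which are rational in the $\chi_i$. It shows up only when they are integrated.

The action (\ref{model}) is a member of the family
\begin{equation}
S=\int d^4x\,\Bigl\{\Phi_1R-\frac{\Phi_1^2}{\sg}\,b(s)+\Phi_0\bigl[\log\chi_1-c(s)\bigr]\Bigr\},\qquad s=\frac{\Phi_2}{\Phi_1}.
\label{family}
\end{equation}
The simplest case has a general bilinear term in $\Phi_1,\Phi_2$, so that $b$ is quadratic, and a ratio $c$ of two linear functions. Generically a redefinition $B\to\alpha_1A+\alpha_2B$ moves the pole of $c$ to $s=0$ and the extremum of $b$ to $s=1$. After dropping a total derivative,
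\begin{equation}
b=2\Lambda_0(1-s)^2+2\Lambda_1,\qquad c=\beta/s .
\label{bc}
\end{equation}
Apart from the signs of $\Lambda_0$ and $\beta$, the only further restriction in (\ref{model}) is $\Lambda_1=0$. We return to it in Section 5.

\section{Einstein Frame -- the Admissible Plateaus}

Let us set
\begin{equation}
\bar g_{\mu\nu}=Fg_{\mu\nu},\qquad F=e^{v},\qquad v=u/\sqrt3 .
\end{equation}
Up to a total derivative, (\ref{SM}) becomes
\begin{equation}
S_M=\int d^4x\sqrt{-\bar g}\,\Bigl[\bar R-\frac12\bar g^{\mu\nu}\pa_\mu u\,\pa_\nu u-\cU\Bigr],\qquad \cU=\frac{W-\sum_iM_i\chi_i}{F^2}.
\label{EF}
\end{equation}
Only $u$ has a kinetic term. The other combinations of the $\chi_i$ are fixed by extremizing $\cU$ on the level set $F=e^v$. Evaluating $\cU$ on a smooth branch of such extrema gives the effective potential $U(u)$. In our units the slow-roll quantities are
\begin{equation}
\epsilon=\Bigl(\frac{U'}{U}\Bigr)^2,\quad \eta=2\frac{U''}{U},\quad N=\frac12\int^u\frac{U}{U'}\,du,\quad n_s=1-6\epsilon+2\eta,\quad r=16\epsilon .
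\label{SR}
\end{equation}

We call the action {\em algebraic} if $W=W_a-\kappa\chi_0\log F$ with $F$ and $W_a$ semialgebraic, i.e., with graphs defined by finitely many polynomial equations and inequalities. This includes all polynomials, rational functions and radicals. Some restriction of this kind is needed, since arbitrary functions can encode an arbitrary potential. No symmetry is assumed in this section.

Suppose that $U$ has a plateau: $U\to U_\infty\in(0,\infty)$ as $u\to\infty$, with $\Delta\equiv U_\infty-U>0$. (The case $u\to-\infty$ is treated in the same way.) We will show that
\begin{equation}
\Delta\sim K\,v^{-k}e^{-pv},\qquad K>0,\quad k,p\in\mathbb Q,\quad p\ge0,\qquad\text{with } k=0\ \text{if}\ \kappa=0 ,
\label{asym}
\end{equation}
where $\sim$ means that the ratio tends to 1. We use two standard tools.
\begin{itemize}
\item[(i)] Projections of semialgebraic sets are semialgebraic. A smooth semialgebraic function on a smooth semialgebraic manifold has finitely many critical values. A semialgebraic subset of $\mathbb R^m$ of dimension less than $m$ lies in the zero set of a nonzero polynomial \cite{BCR}.
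\item[(ii)] The real field with the exponential function is o-minimal \cite{Wilkie}. Consequently \cite{vdD}, a planar set defined by polynomials, exponentials and quantifiers, with finite fibres over $v$, is for large $v$ a finite union of disjoint graphs of continuous definable functions. Products, quotients and derivatives of definable functions are definable, and each has a finite or infinite limit as $v\to\infty$.
\end{itemize}

For independent parameters $f>0$ and $\ell$, consider the function $(W_a-\kappa\chi_0\ell-\sum_iM_i\chi_i)/f^2$ on the hypersurface $F=f$. Let $\Sigma\subset\mathbb R^3$ be the set of triples formed by $f$, $\ell$ and a critical value of this function. By (i), $\Sigma$ is semialgebraic with finite fibres over $(f,\ell)$, so a nonzero polynomial vanishes on it. For $\kappa=0$ this polynomial can be chosen independent of $\ell$. Since $(e^v,v,U)\in\Sigma$, we obtain a nontrivial finite relation
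\begin{equation}
\sum_{j,l,m}c_{jlm}\,e^{jv}\,v^{l}\,\Delta^m=0 ,
\label{rel}
\end{equation}
in which only $l=0$ occurs if $\kappa=0$.

The function $U$ is continuous, so by (ii) it is definable for large $v$. The ratio of any two terms in (\ref{rel}) therefore has a limit. The sum cannot vanish if one term dominates all others, so two of the terms have a finite nonzero limiting ratio. They must have different $m$, because $e^{jv}v^l$ tends to $0$ or $\infty$ unless $j=l=0$. Solving for $\Delta$ gives (\ref{asym}), with $p\geq0$ because $\Delta\to0$.

The relation (\ref{asym}) may be differentiated twice. Indeed, both sides and their derivatives tend to zero, and the ratios of the derivatives have limits by (ii). L'H\^opital's rule forces these limits to be 1. There are now two cases.

If $p>0$, then $dU/dv\sim p\Delta$ and $d^2U/dv^2\sim-p^2\Delta$. Eq.~(\ref{SR}) gives $N\sim3U_\infty/(2p^2\Delta)$ and $\eta\sim-1/N$, so that
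\begin{equation}
N(1-n_s)\to2,\qquad N^2r\to12/p^2 .
\label{caseA}
\end{equation}
This is the $\alpha$-attractor class \cite{KLR} with $\alpha=p^{-2}$.

If $p=0$, then $k>0$ and $N\sim3U_\infty v^{k+2}/[2k(k+2)K]$. Moreover $N\eta\to-(k+1)/(k+2)$ and $N\epsilon\to0$, so that
\begin{equation}
N(1-n_s)\to\frac{2(k+1)}{k+2}.
\label{caseB}
\end{equation}
This case requires $\kappa\neq0$. Every rational $k>0$ occurs: take $c=\beta s^{-1/k}$ and $b=2\Lambda_0(1-s)^2$ in (\ref{family}), and use Eq.~(\ref{Ufam}) below.

We have thus shown that {\em for algebraic actions without the Wess--Zumino term the only limit of $N(1-n_s)$ is $2$, while with it the set of limits is exactly $\mathbb Q\cap(1,2]$.}

There is a similar restriction on the vacuum energy. Let $\kappa=0$ and move the integration constants along a line $M_i=M_i^{(0)}+\tau M_i^{(1)}$. The vacuum energies are the critical values of $\cU$. By (i) they lie on an algebraic curve over the $\tau$-axis. For large $\tau$ each of them is therefore either identically zero or asymptotic to a constant times a rational power of $\tau$. It is never exponentially small and nonzero.

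Auxiliary scalars enter (\ref{EF}) like volume elements with $M_i=0$. The statements for $\kappa=0$ therefore also cover Lagrangians $L(R,\chi)$ with algebraic nonlinear dependence on $R$, written as $\varphi(R-\varrho)+L(\varrho,\chi)$. (For a different classification of $f(R)$ inflation see Ref.~\cite{Piva}.) These statements are asymptotic. Over a finite range of $u$, an algebraic action with sufficiently many adjusted coefficients can imitate other potentials.

\section{The Effective Scalar Potential}

For the family (\ref{family}), the equation of motion of $C$ integrates to
\begin{equation}
\log\chi_1-c(s)=Q\equiv-M_0 .
\label{Ceq}
\end{equation}
Without the logarithm this equation would freeze $s$. With it, $s$ runs with the inflaton. The terms proportional to $\chi_0$ cancel in (\ref{EF}), and
\begin{equation}
U=b(s)-(M_1+M_2s)\,e^{-v},\qquad c(s)=v-Q .
\label{Ufam}
\end{equation}
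The equation of motion of $B$ only determines $\chi_0$. For the model (\ref{model}) it gives
\begin{equation}
\chi_0=-\frac{\chi_2^2}{\beta\chi_1}\bigl[M_2+4\Lambda_0(\chi_1-\chi_2)\bigr].
\end{equation}

Let $c$ have a simple pole at $s_0$ with residue $\beta$, and let $b$ be smooth there. The pole is mapped to $v=\infty$, and
\begin{equation}
U=b(s_0)+\frac{\beta\,b'(s_0)}{v}+O(v^{-2}).
\end{equation}
We obtain a plateau with $k=1$, hence $N(1-n_s)\to4/3$, whenever $b(s_0)>0$ and $\beta b'(s_0)<0$. These are open conditions. Higher powers of $\Phi_2/\Phi_1$ in $b$, or in the regular part of $c$, do not change the exponent. In the language of pole inflation \cite{Galante,Terada}, the Wess--Zumino term converts a simple pole of $c$ into a fourth-order pole of the kinetic term of $s$.

For the model (\ref{model}), Eq.~(\ref{Ceq}) has a unique solution. In terms of $y=\Phi_1/\Phi_2>0$,
\begin{equation}
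\boxed{\;U=2\Lambda_0\Bigl(1-\frac1y\Bigr)^2-\Bigl(M_1+\frac{M_2}{y}\Bigr)e^{-Q-\beta y},\qquad u=\sqrt3\,(Q+\beta y).\;}
\label{U}
\end{equation}
This is exact for all values of the integration constants. The Einstein-frame theory is general relativity with one canonical scalar, so it has no ghost or gradient instability. The potential diverges as $y\to0$ and tends to $2\Lambda_0$ as $y\to\infty$.

To locate the minimum, we write
\begin{equation}
\frac{dU}{dy}=\frac{2\Lambda_0}{y^3}\bigl[2(y-1)+h(y)\bigr],\qquad
h=\frac{e^{-Q-\beta y}}{2\Lambda_0}\bigl[\beta M_1y^3+M_2(\beta y^2+y)\bigr].
\label{dU}
\end{equation}
With $\zeta=\beta y$,
\begin{equation}
\frac{dh}{dy}=\frac{e^{-Q}}{2\Lambda_0}\Bigl[\frac{M_1}{\beta}(3\zeta^2-\zeta^3)e^{-\zeta}+M_2(1+\zeta-\zeta^2)e^{-\zeta}\Bigr].
\end{equation}
The two functions of $\zeta$ in the bracket have their extrema at $\zeta=0,\,3\pm\sqrt3$ and $\zeta=0,\,3$, respectively, and both are bounded by 1 in modulus. Since $h(0)=0$,
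\begin{equation}
\Bigl|\frac{dh}{dy}\Bigr|\le\delta,\qquad |h|\le\delta y,\qquad \delta\equiv\frac{e^{-Q}}{2\Lambda_0}\Bigl(\frac{|M_1|}{\beta}+|M_2|\Bigr).
\end{equation}

From now on we assume $\delta\le1$, which holds for any $M_1,M_2$ once $Q$ is large enough. The bracket in (\ref{dU}) then increases from $-2$ to $+\infty$ with slope at least 1. Hence $U$ has exactly one critical point $y_*$, a nondegenerate global minimum. From $|y_*-1|\le\delta y_*/2$ we get $2/3\le y_*\le2$ and $|y_*-1|\le\delta$. Between $1$ and $y_*$ the bracket is bounded in modulus by $|h(1)|\le\delta$, and $y^{-3}\le27/8$. Integrating (\ref{dU}) over this interval, we find for the dark energy density $2\LDE=U(y_*)$:
\begin{equation}
\bigl|\,2\LDE+(M_1+M_2)\,e^{-Q-\beta}\,\bigr|\le7\Lambda_0\delta^2 .
\label{DE}
\end{equation}

The right-hand side is of order $e^{-2Q}$. For $M_1+M_2<0$ and large $Q$, {\em the vacuum energy is therefore positive and exponentially small}. The observed ratio $\LDE/\Lambda_0\sim10^{-111}$ is reached with $M_1+M_2\simeq-2\Lambda_0$ and $Q\simeq255$. Changing the integration constants by amounts of order one in these natural units changes $\log|\LDE|$ by an amount of order one. In Ref.~\cite{BGNP}, by contrast, $\LDE$ is the difference of two terms of size $\Lambda_0$.

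Two qualifications are in order.
\begin{itemize}
\item[(i)] Scale transformations shift $Q$ and rescale $M_{1,2}$, leaving $M_{1,2}e^{-Q}$ invariant. The mechanism is thus a classical form of dimensional transmutation: a hierarchy is traded for its logarithm. It does not predict the value of $Q$.
\item[(ii)] We have set $\Lambda_1=0$ in (\ref{bc}), so that the bilinear term is a perfect square. Perfect-square potentials are a familiar feature of two-measure theories \cite{G99}. Here this form is an assumption, not protected by (\ref{scale}). One such condition on the couplings is unavoidable: the invariant term $-2\Lambda_1\sg F^2$ can be added to any action (\ref{general}), and it shifts $U$ by $2\Lambda_1$ at fixed $M_i$. We do not claim to solve the radiative cosmological constant problem \cite{Weinberg}.
\end{itemize}

\section{Evolution of the homogeneous solution}

For a spatially flat Friedmann--Lema\^itre--Robertson--Walker metric $\bar g_{\mu\nu}$ with scale factor $a$ and $H=\dot a/a>0$, the equations of motion are
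\begin{equation}
6H^2=\rho=\tfrac12\dot u^2+U,\qquad \ddot u+3H\dot u+U'=0,\qquad \dot\rho=-3H\dot u^2 .
\label{FLRW}
\end{equation}

Let $\delta\le1$ and $\LDE>0$. Then every expanding solution ends in the late de Sitter state. To see this, note that $\rho$ does not increase and that $H\ge H_{\rm DE}=\sqrt{\LDE/3}$. Hence $|\dot u|\le\sqrt{2\rho(0)}$, and $y$ stays away from zero. On any time interval on which $u>u_*\equiv u(y_*)$ we have $U'>0$, so $a^3\dot u$ decreases. It follows that
\begin{equation}
u(t)\le\max\{u(0),u_*\}+\frac{\sqrt{2\rho(0)}}{3H_{\rm DE}} .
\end{equation}
The trajectory is thus confined to a compact set and exists for all future times. The only invariant subset of $\{\dot\rho=0\}$ is the point $u=u_*$, $\dot u=0$. By LaSalle's invariance principle the solution converges to it, and $H\to H_{\rm DE}$.

During inflation the second term in (\ref{U}) is negligible, since $\delta\sim10^{-111}$. We drop it and put $x=y-1>0$, so that $U=2\Lambda_0x^2/(1+x)^2$. Define
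\begin{equation}
\omega=\frac{2U'}{U}=\frac{4}{\sqrt3\,\beta\,x(1+x)},\qquad
\sigma=-\frac{d\omega}{du}=\frac{4}{3\beta^2}\Bigl[\frac1{x^2}-\frac1{(1+x)^2}\Bigr].
\label{omega}
\end{equation}
Both are positive and grow as the field rolls down. Let $\cN=\log a$ and $P=-du/d\cN$. Then $\epsilon_H\equiv-\dot H/H^2=P^2/4$, while $\epsilon=\omega^2/4$. In terms of $z=P/\omega$, which equals 1 in the slow-roll approximation, Eqs.~(\ref{FLRW}) become
\begin{equation}
\frac{dP}{d\cN}=-(3-\epsilon_H)(P-\omega),\qquad \frac{dz}{d\cN}=(3-\epsilon_H)(1-z)-\sigma z^2 .
\label{z}
\end{equation}

Consider a solution that is inflating and rolling down, $0\le P\le2$, in the region $\epsilon\le1$. By the first equation, $0\le P\le2$ persists throughout this region. Put $z_-=(1+\sigma/2)^{-1}$, which does not increase with time. The second equation gives
\begin{equation}
\frac{dz}{d\cN}\le-2(z-1)\quad\text{for } z\ge1,\qquad
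\frac{dz}{d\cN}\ge2(1-z)-\sigma z\ge2(z_--z)\quad\text{for } z\le z_- .
\end{equation}
The strip $z_-\le z\le1$ is therefore invariant, and the distance to it decays at least as fast as $e^{-2\cN}$.

Inside the strip, the exact number of $e$-folds $\cN_{\rm ex}=\int du/(z\omega)$ from a point $u$ to the point where $\epsilon=1$ differs from the slow-roll value $N=\int du/\omega$ by at most $\frac12\int(\sigma/\omega)\,du$. Thus
\begin{equation}
0\le\cN_{\rm ex}-N\le\tfrac14\log\bigl(1/\epsilon(u)\bigr).
\label{Nbound}
\end{equation}
This amounts to about two $e$-folds in the cases considered below.

\section{Perturbations}

We evaluate the observables at leading order in slow roll. From (\ref{SR}) and (\ref{omega}) we have $\eta=2\epsilon-\sigma$, and so
\begin{equation}
1-n_s=\frac{16}{3\beta^2x^2(1+x)},\qquad r=\frac{64}{3\beta^2x^2(1+x)^2},
\label{nsr}
\end{equation}
where $x$ is taken at horizon exit. The number of $e$-folds is
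\begin{equation}
N=\hat N(x)-\hat N(x_f),\qquad \hat N(x)=\frac{\beta^2}{8}x^2(2x+3).
\label{N}
\end{equation}
The condition $\epsilon(x_f)=1$ reads $x_f(1+x_f)=2/(\sqrt3\beta)$. It implies $\hat N(x_f)=(2x_f+3)/[6(1+x_f)^2]<1/2$, so $\hat N$ and $N$ differ by less than half an $e$-fold for every $\beta$.

Eqs.~(\ref{nsr}) and (\ref{N}) give $r=4(1-n_s)/(1+x)$ and $\hat N(1-n_s)=\frac43+\frac{2}{3(1+x)}$. Eliminating $x$, we arrive at a relation that contains no coupling or integration constant:
\begin{equation}
n_s=1-\frac{2}{3\hat N}\Bigl[1+\sqrt{1+\tfrac38\hat Nr}\,\Bigr].
\label{cons}
\end{equation}
Differentiating (\ref{nsr}) with respect to $\hat N$ gives the running with the wavenumber $q$,
\begin{equation}
\frac{dn_s}{d\log q}=-\frac34(1-n_s)^2+\frac{r}{16}(1-n_s)\simeq-5\times10^{-4}.
\end{equation}

To fix $N$, we couple the Standard Model minimally to $g_{\mu\nu}$. The Higgs mass term is taken with the density $\Phi_1$, as scale invariance permits, and is negligible here. The inflaton couples to matter through $g_{\mu\nu}=e^{-u/\sqrt3}\bar g_{\mu\nu}$, exactly as the Starobinsky scalaron does. Its mass and its width into the four real Higgs components \cite{GP} are
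\begin{equation}
m^2=\frac{4\Lambda_0}{3\beta^2},\qquad \Gamma=\frac{m^3}{48\pi M_P^2},
\end{equation}
where $M_P$ is the reduced Planck mass.

We assume matter-like expansion from $x_f$ until $H=\Gamma$, followed by entropy conservation with $106.75$ initial degrees of freedom. For the pivot scale $0.05\,{\rm Mpc}^{-1}$, the standard matching condition \cite{LL} is then, in units $M_P=1$,
\begin{equation}
N=61.10+\tfrac12\log V(x)-\tfrac13\log\bigl(\tfrac32V(x_f)\bigr)+\tfrac1{12}\log(3\Gamma^2),\qquad V(x)=\frac{\Lambda_0x^2}{(1+x)^2}.
\label{match}
\end{equation}
The scalar amplitude $A_s=2.1\times10^{-9}$ fixes $\Lambda_0$ through $V(x)=\frac32\pi^2A_sr$.

Table 1 gives the solutions of (\ref{nsr}), (\ref{N}) and (\ref{match}), which can be checked by substituting the listed $x$. The last row applies the same treatment to the model of Ref.~\cite{BGNP}, whose potential for negligible $\LDE$ is that of Starobinsky.

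\begin{table}[h]
\centering
\begin{tabular}{c|ccccc|cc}
$\beta$ & $x$ & $N$ & $n_s$ & $r$ & $\Lambda_0/M_P^2$ & CMB+DESI & CMB\\
\hline
0.1 & 27.05 & 52.1 & 0.9740 & 0.0037 & $1.2\times10^{-10}$ & $+0.4\sigma$ & $+1.8\sigma$\\
0.3 & 12.75 & 52.0 & 0.9735 & 0.0077 & $2.8\times10^{-10}$ & $+0.2\sigma$ & $+1.7\sigma$\\
1 & 5.47 & 52.0 & 0.9725 & 0.017 & $7.4\times10^{-10}$ & $-0.1\sigma$ & $+1.3\sigma$\\
3 & 2.433 & 52.1 & 0.9709 & 0.034 & $2.1\times10^{-9}$ & $-0.7\sigma$ & $+0.8\sigma$\\
\hline
Ref.~\cite{BGNP} & -- & 51.2 & 0.9624 & 0.0040 & $1.3\times10^{-10}$ & $-3.6\sigma$ & $-1.8\sigma$
\end{tabular}
\caption{Predictions with gravitational reheating. The last two columns give the distance of $n_s$ from the central values in (\ref{data}). They are one-dimensional comparisons, not a likelihood analysis.}
\end{table}

The number of $e$-folds is almost independent of $\beta$, and the bound on $r$ requires $\beta\lesssim3$. At $\hat N=52$, Eq.~(\ref{cons}) confines the tilt for {\em all} $0<r<0.034$ to
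\begin{equation}
0.9706<n_s<0.9744 .
\end{equation}
This whole interval is within $1\sigma$ of the CMB+DESI value and within $2\sigma$ of the CMB value. No parameter has been adjusted to $n_s$.

The neglected terms are of order $(\log N)/N^2$. For instance, the two $e$-folds allowed by (\ref{Nbound}) change $n_s$ by about $10^{-3}$, which is a third of the present error. A different reheating history would change $N$, but not the relation (\ref{cons}).

\section{Conclusions}

Scale invariance of a non-Riemannian volume-form action needs to hold only up to a total derivative. For matter-free actions of the form (\ref{general}) this admits one Wess--Zumino term. Among algebraic actions, that term is necessary both for an inverse-power plateau and for a vacuum energy that is exponentially small in an integration constant.

The model (\ref{model}) has both properties with three volume forms and two couplings. One coupling fixes the scalar amplitude and the other fixes $r$. With gravitational reheating the spectral index is $n_s\simeq0.971$--$0.974$, compared with $0.962$ for the model of Ref.~\cite{BGNP}. For $\beta=1$ we find $n_s\simeq0.9725$ and $r\simeq0.017$. Improved measurements of $n_s$ and $r$ can test the model through (\ref{cons}).

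Our analysis is classical. It leaves open why the bare term $\Lambda_1$ vanishes, and whether the regularity of $b(s)$ at the pole of $c(s)$ survives quantum corrections. It would also be interesting to add the Wess--Zumino term to the two-field model of Ref.~\cite{BGNP2}.

\end{document}
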